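\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title[Ulrich modules and a single inequality]{Complexity and rigidity of Ulrich modules from a single inequality}
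\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dey and Ghosh proved that an Ulrich module $M$ of dimension $s$ over a local ring is $(s+1)$-Tor-rigid-test, that it can fail to be $s$-Tor-rigid, and that its complexity and curvature are maximal when the ring is CM (Cohen-Macaulay). We deduce the first and third statements from one inequality, valid over every local ring. Its case of equality is the identity $(1+t)^sP_M(t)=\mu(M)P_k(t)$. We prove the second statement by counting multiplicities, and we also verify it in every dimension $s\ge 1$. The accompanying characterizations of regular and complete intersection rings follow.
\end{abstract}

\maketitle

\section{Introduction}

\begin{setup}
Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring, and modules are finitely generated. We write $\lambda(M)$ for the length of $M$ (possibly infinite), $\mu(M)$ for its minimal number of generators, and $e(M)$ for its multiplicity with respect to $\fm$. The Betti numbers are $\beta_j(M)=\lambda(\Tor_j^R(k,M))$, and $P_M(t)=\sum_j\beta_j(M)t^j$.
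\end{setup}

A nonzero CM module $M$ satisfies $e(M)\ge\mu(M)$. Following \cite[Defn.~2.1]{GTT15}, we call it Ulrich when equality holds; it is not required to be MCM (maximal Cohen-Macaulay). This note gives a short proof of the main results of Dey and Ghosh on the rigidity and complexity of such modules. The terminology is recalled in Definitions~\ref{defn:rigid} and \ref{defn:cx}.

\begin{theorem}[See \ref{thm:rigid}, \ref{thm:nonrigid}, \ref{exam:sharp} and \ref{thm:cx}]\label{thm:main}
Let $M$ be an Ulrich $R$-module, and set $s=\dim(M)$.
\begin{enumerate}[\rm (1)]
\item $M$ is $(s+1)$-$\Tor$-rigid-test.
\item For each $s\ge1$, there are examples in which $M$ is not $s$-$\Tor$-rigid. Moreover, if $R$ is reduced, Gorenstein, one-dimensional, of minimal multiplicity and not a domain, then some MCM Ulrich $R$-module is neither rigid-test nor strongly rigid.
\item $(1+t)^sP_M(t)=\mu(M)P_k(t)$. In particular, the complexity and the curvature of $M$ are maximal.
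\end{enumerate}
\end{theorem}

This contains \cite[Thms.~1.2 and 3.7]{DG23}. There the examples in (2) have $s=1$, and the last assertion of (3) is proved for CM rings. We also recover the characterizations in \cite[Thm.~1.3]{DG23}.

\begin{theorem}[See \ref{cor:CI} and \ref{prop:regular}]\label{thm:charac}
Let $M$ and $N$ be Ulrich $R$-modules, and set $s=\min\{\dim(M),\dim(N)\}$.
\begin{enumerate}[\rm (1)]
\item Each of the conditions $\cx_R(M)<\infty$ and $\curv_R(M)\le1$ holds exactly when $R$ is a complete intersection.
\item Each of the following conditions holds exactly when $R$ is regular:
\begin{enumerate}[\rm (a)]
\item $\Tor^R_{n\le i\le n+s}(M,N)=0$ for some $n\ge1$;
\item $\Ext_R^{n\le i\le n+s}(M,N)=0$ for some $n\ge1$ with $n+\dim(M)\ge\depth(N)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{DG23}, the three parts of Theorem~\ref{thm:main} have three different proofs. Part (1), which extends work of Ghosh and Puthenpurakal \cite[Sec.~3]{GP19}, is proved by cutting $M$ down to a vector space with a regular sequence. Part (2) uses part (1), total reflexivity, and a result of Kobayashi and Takahashi \cite{KT19} on syzygies. Part (3) is an induction that replaces $R$ by $R/(x)$ for a superficial element $x$. It needs the splitting of $k$ from $\fm/x\fm$ and a change of rings sequence, in order to compare Betti numbers over the two rings.

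Later work treats larger classes of modules. Dey, Ghosh and Saha \cite[Cor.~5.5]{DGS1} obtain maximal complexity and curvature, over any local ring, for CM modules with $e(M)<2\mu(M)$. They derive this from growth estimates for Tor of pairs of modules, together with the extremality of $k$. Test properties of such modules are established in \cite[Thm.~3.7]{DGS2} and, through multiplicities of tensor products, in \cite[Sec.~4]{CCLTY}.

For (1) we keep the reduction used in \cite[Lem.~2.3 and Prop.~2.5]{DG23}, and we claim no simplification of that part taken alone. The saving comes from recording the lengths of the Tor modules during the reduction. The same few lines then compute $P_M(t)$ exactly (Lemma~\ref{lem:key}), so (3) needs no quotient rings, no growth estimates for pairs, and no appeal to the extremality of $k$. Our proof of the one-dimensional statement in (2) uses none of the three ingredients listed above. In Theorem~\ref{thm:charac}.(2), an exact formula for Bass numbers replaces the nonvanishing theorem of \cite{Rob76} used in \cite{DG23}.

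The tools are standard. The corresponding count of Bass numbers modulo a regular sequence appears in \cite[Lem.~3.6]{DGS2}, and \cite[Sec.~2]{IMW} expresses the reduction to a vector space in terms of Koszul complexes. The identity in (3) may well be known to experts; the extremality of MCM Ulrich modules is described as not difficult in \cite{Put26}. We do not revisit the applications to rings of minimal multiplicity and their quotients in \cite[Thms.~1.4 and 1.5]{DG23}.

\section{Tor rigidity of Ulrich modules}

This section contains the inequality on which the note rests, and the proofs of parts (1) and (2) of Theorem~\ref{thm:main}. We use the terminology of \cite[Defn.~2.1]{DG23}.

\begin{definition}\label{defn:rigid}
In the conditions below, $N$ ranges over all $R$-modules and $n$ over all positive integers. An $R$-module $M$ is
\begin{enumerate}[\rm (1)]
\item $m$-Tor-rigid if $\Tor^R_{n\le i<n+m}(M,N)=0$ forces $\Tor^R_{i\ge n}(M,N)=0$;
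\item a test module if $\Tor^R_{i\gg0}(M,N)=0$ forces $\pd_R(N)<\infty$;
\item $m$-Tor-rigid-test if it satisfies both (1) and (2);
\item strongly rigid if $\Tor^R_n(M,N)=0$ forces $\pd_R(N)<\infty$.
\end{enumerate}
When $m=1$, one says Tor-rigid in (1) and rigid-test in (3).
\end{definition}

We recall two textbook facts.

\begin{para}\label{para:standard}
The ring $R'=R[X]_{\fm R[X]}$ is faithfully flat over $R$, with maximal ideal $\fm R'$ and infinite residue field. The functor $(-)\otimes_RR'$ commutes with Tor and Ext. It preserves $\lambda$, $\mu$, $e$, dimension and depth, and $R'$ is Gorenstein if $R$ is. So statements about these invariants may be proved assuming that $k$ is infinite.

If $k$ is infinite and $C\ne0$ is CM of dimension $s$, then there is a $C$-regular sequence ${\bf x}=x_1,\dots,x_s$ in $\fm$ with $e(C)=\lambda(C/{\bf x}C)$; see \cite[4.6.10 and 1.1.8]{BH98}. Since $\lambda(C/{\bf x}C)\ge\lambda(C/\fm C)$, this gives the inequality $e(C)\ge\mu(C)$. It also shows that $C/{\bf x}C\cong k^{\mu(C)}$ when $C$ is Ulrich.
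\end{para}

\begin{lemma}\label{lem:key}
Suppose that $M$ is Ulrich of dimension $s$. For every $R$-module $N$ and every integer $j$,
\[
\mu(M)\,\beta_j(N)\;\le\;\sum_{i=0}^s\binom{s}{i}\,\lambda\big(\Tor^R_{j-i}(M,N)\big).
\]
Equality holds when $N=k$.
\end{lemma}

\begin{proof}
For a module $L$, put $T_j(L)=\Tor^R_j(L,N)$ and $T(L)=\sum_j\lambda(T_j(L))t^j$. We allow the coefficient $\infty$, and compare series coefficientwise. An $L$-regular element $x\in\fm$ gives exact sequences
\[
T_j(L)\xrightarrow{\;x\;}T_j(L)\longrightarrow T_j(L/xL)\longrightarrow T_{j-1}(L)\xrightarrow{\;x\;}T_{j-1}(L).
\]
Hence $T(L/xL)\le(1+t)T(L)$. When $N=k$, the two outer maps are zero, so equality holds. By \ref{para:standard}, we may assume that $M/{\bf x}M\cong k^{\mu(M)}$ for an $M$-regular sequence ${\bf x}$ of length $s$. Then
\[
\mu(M)P_N(t)=T(M/{\bf x}M)\le(1+t)^s\,T(M),
\]
with equality when $N=k$. Compare the coefficients of $t^j$.
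\end{proof}

\begin{theorem}\label{thm:rigid}
An Ulrich module $M$ of dimension $s$ is $(s+1)$-$\Tor$-rigid-test.
\end{theorem}

\begin{proof}
If $\Tor^R_{n\le i\le n+s}(M,N)=0$, then Lemma~\ref{lem:key} gives $\beta_{n+s}(N)=0$. Thus $\pd_R(N)<n+s$, and consequently $\Tor^R_{i\ge n}(M,N)=0$.
\end{proof}

We turn to the failure of rigidity. The next result is \cite[Thm.~2.10]{DG23}, with the modules made explicit. Recall that a one-dimensional CM ring has minimal multiplicity when $e(R)=\mu(\fm)$.

\begin{theorem}\label{thm:nonrigid}
Assume that $R$ is reduced, Gorenstein, one-dimensional, of minimal multiplicity and not a domain. Then $R$ has exactly two minimal primes $\fp$ and $\fq$, and the following hold.
\begin{enumerate}[\rm (1)]
\item The modules $R/\fp$ and $R/\fq$ are MCM and Ulrich. Neither of them is $\Tor$-rigid or strongly rigid.
\item For $n\ge1$, put $M_n=R/\fq$ if $n$ is odd, and $M_n=R/\fp$ if $n$ is even. Then $\Tor^R_n(R/\fp,M_n)=0$ and $\Tor^R_{n+1}(R/\fp,M_n)\ne0$.
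\end{enumerate}
\end{theorem}

\begin{proof}
We first check the well-known bound $e(R)\le2$. For this step only, assume that $k$ is infinite, and choose a regular element $x\in\fm$ with $\lambda(R/xR)=e(R)$. Then
\[
\lambda(\fm/xR)=\mu(\fm)-1\le\mu(\fm/xR),
\]
so $\fm$ kills $\fm/xR$. The socle of $R/xR$ has length one, and therefore $e(R)\le2$.

Since $R$ is reduced, $e(R)=\sum_{\fp\in\Min(R)}e(R/\fp)$ by the associativity formula \cite[4.7.8]{BH98}. The sum has at least two terms, as $R$ is not a domain. Hence $\Min(R)=\{\fp,\fq\}$, where $\fp$ and $\fq$ are nonzero, $\fp\cap\fq=0$, and $e(R/\fp)=e(R/\fq)=1$.

(1) The rings $R/\fp$ and $R/\fq$ are one-dimensional domains, so they are MCM $R$-modules with $e=\mu=1$. They are not free, so they have infinite projective dimension by the Auslander-Buchsbaum formula. The assertion now follows from
\begin{align*}
\Tor^R_1(R/\fp,R/\fq)&\cong(\fp\cap\fq)/\fp\fq=0,\\
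\Tor^R_2(R/\fp,R/\fq)&\cong\ker(\fp\otimes_R\fq\to\fp\fq)=\fp\otimes_R\fq\ne0.
\end{align*}

(2) The module $\fp$ is isomorphic to a nonzero ideal of the domain $R/\fq$. So it is CM, and $\mu(\fp)\le e(\fp)=e(R/\fq)=1$. Thus $\fp\cong R/\fq$, and by symmetry $\fq\cong R/\fp$. It follows that the $(n-1)$st syzygy of $M_n$ is $R/\fq$. The two Tor modules in (2) are therefore the ones computed in (1).
\end{proof}

The number $s+1$ is optimal in every positive dimension. The example below is not needed to recover \cite{DG23}, and we claim no novelty for its construction. To our recollection, it is the one used by Jorgensen \cite[Sec.~4]{Jor99} to show that vanishing theorems over complete intersections are sharp.

\begin{example}\label{exam:sharp}
Fix $s\ge1$, and consider the $s$-dimensional complete intersection
\[
R=k[[x_1,\dots,x_s,y_1,\dots,y_s]]/(x_1y_1,\dots,x_sy_s).
\]
The modules $M=R/(y_1,\dots,y_s)$ and $L=R/(x_1,\dots,x_s)$ are power series rings in $s$ variables, hence MCM and Ulrich. The $M$-regular sequence $x_1,\dots,x_s$ kills $L$, so $\Ext^{i<s}_R(L,M)=0$. Also $\Ext^{i>0}_R(L,R)=0$, because $R$ is Gorenstein.

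Write $(-)^*=\Hom_R(-,R)$. The minimal free resolution $F$ of $L$ gives an exact sequence
\[
0\to L^*\to F_0^*\to F_1^*\to\cdots\to F_s^*\to N\to0,
\]
where $N$ is defined as the cokernel. Here $L^*$ is a proper ideal of $F_0^*=R$, and it contains $y_1\cdots y_s\ne0$. So this sequence begins a minimal resolution of $N$, and $\beta_{s+1}(N)\ne0$. Tensoring with $M$ shows that $\Tor^R_i(M,N)\cong\Ext_R^{s-i}(L,M)=0$ for $1\le i<s$, and that $\Tor^R_s(M,N)$ is a quotient of $\Hom_R(L,M)=0$. Lemma~\ref{lem:key} with $j=s+1$ now forces $\Tor^R_{s+1}(M,N)\ne0$. Thus $M$ is not $s$-Tor-rigid.
\end{example}

\section{Complexity and curvature of Ulrich modules}

We now read off Theorem~\ref{thm:main}.(3) from the case of equality in Lemma~\ref{lem:key}. The following invariants are due to Avramov; see \cite[Sec.~4.2]{Avr98}.

\begin{definition}\label{defn:cx}
The complexity and the curvature of a module $M$ are
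\begin{align*}
\cx_R(M)&=\inf\{b\in\mathbb{Z}_{\ge0}:\beta_n(M)=O(n^{b-1})\},\\
\curv_R(M)&=\limsup_{n\to\infty}\sqrt[n]{\beta_n(M)}=\inf\{\rho>0:\beta_n(M)=O(\rho^n)\}.
\end{align*}
They are called maximal if they equal $\cx_R(k)$ and $\curv_R(k)$, respectively.
\end{definition}

\begin{theorem}\label{thm:cx}
If $M$ is Ulrich of dimension $s$, then
\begin{equation}\label{eq:poincare}
(1+t)^sP_M(t)=\mu(M)P_k(t).
\end{equation}
Consequently, $\cx_R(M)=\cx_R(k)$ and $\curv_R(M)=\curv_R(k)$.
\end{theorem}

\begin{proof}
The identity is Lemma~\ref{lem:key} for $N=k$. It gives
\[
\beta_n(M)\le\mu(M)\beta_n(k)\le2^s\max_{0\le i\le s}\beta_{n-i}(M).
\]
So a bound $O(n^{b-1})$ or $O(\rho^n)$ holds for $\beta_n(M)$ if and only if it holds for $\beta_n(k)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Characterizations of local rings via Ulrich modules}

It remains to deduce Theorem~\ref{thm:charac}. As in \cite{DG23}, we start from the classical characterizations by the residue field. The ring $R$ is regular if and only if $\pd_R(k)<\infty$ \cite[2.2.7]{BH98}. It is a complete intersection if and only if $\cx_R(k)<\infty$, if and only if $\curv_R(k)\le1$ \cite[8.1.2 and 8.2.2]{Avr98}.

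\begin{corollary}\label{cor:CI}
For an Ulrich $R$-module $M$, the following hold.
\begin{enumerate}[\rm (1)]
\item $R$ is a complete intersection $\Longleftrightarrow\cx_R(M)<\infty\Longleftrightarrow\curv_R(M)\le1$.
\item $R$ is regular $\Longleftrightarrow\beta_j(M)=0$ for some $j\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Theorem~\ref{thm:cx}. For (2), note that by \eqref{eq:poincare} and the inequalities following it, $P_M(t)$ is a polynomial exactly when $P_k(t)$ is.
\end{proof}

The criterion involving Ext requires the Ext versions of Lemma~\ref{lem:key}. We write $\mu^j(N)=\lambda(\Ext^j_R(k,N))$ for the Bass numbers of $N$.

\begin{lemma}\label{lem:Ext}
Suppose that $M$ is Ulrich of dimension $s$. For every $R$-module $N$ and every integer $j$,
\begin{enumerate}[\rm (1)]
\item $\mu(M)\,\mu^j(N)\le\sum_{i=0}^s\binom{s}{i}\lambda\big(\Ext_R^{j-i}(M,N)\big)$;
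\item $\mu(M)\,\beta_j(N)\le\sum_{i=0}^s\binom{s}{i}\lambda\big(\Ext_R^{j+i}(N,M)\big)$;
\item $\mu^{s+j}(M)=\beta_j(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $L$-regular element $x\in\fm$ gives, for all $j\in\mathbb{Z}$, exact sequences
\begin{gather*}
\Ext_R^{j-1}(L,N)\to\Ext_R^j(L/xL,N)\to\Ext_R^j(L,N),\\
\Ext_R^j(N,L)\to\Ext_R^j(N,L/xL)\to\Ext_R^{j+1}(N,L).
\end{gather*}
So the generating series of the lengths for $L/xL$ is at most that for $L$ multiplied by $1+t$ in the first case, and by $1+t^{-1}$ in the second. Passing from $M$ to $M/{\bf x}M\cong k^{\mu(M)}$ in $s$ steps, as in Lemma~\ref{lem:key}, proves (1) and (2).

For $N=k$, the second sequence is short exact for every $j\in\mathbb{Z}$, because $x$ kills $\Ext_R^*(k,L)$. Together with \eqref{eq:poincare}, this gives an equality of Laurent series
\[
(1+t^{-1})^s\sum_j\mu^j(M)t^j=\mu(M)P_k(t)=(1+t)^sP_M(t).
\]
Cancelling $(1+t)^s$ yields (3).
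\end{proof}

\begin{proposition}\label{prop:regular}
In the situation of Theorem~\ref{thm:charac}, each of the conditions {\rm (a)} and {\rm (b)} is equivalent to the regularity of $R$.
\end{proposition}

\begin{proof}
If $R$ is regular, both conditions hold with $n=\dim(R)+1$. For the converse, by Corollary~\ref{cor:CI}.(2), it suffices to find $j\ge0$ such that $\beta_j(M)=0$ or $\beta_j(N)=0$.

Assume (a). By symmetry, we may take $s=\dim(M)$. Then $\beta_{n+s}(N)=0$ by Lemma~\ref{lem:key}.

Assume (b). If $s=\dim(N)$, then Lemma~\ref{lem:Ext}.(2), with $M$ and $N$ exchanged, gives $\beta_n(M)=0$. If $s=\dim(M)$, put $j=n+s-\dim(N)$. This is nonnegative by (b), since $\dim(N)=\depth(N)$. Applying Lemma~\ref{lem:Ext}.(3) to $N$, and then Lemma~\ref{lem:Ext}.(1), we obtain $\beta_j(N)=\mu^{n+s}(N)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avr98}
L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, Basel, 1998, 1--118.

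\bibitem{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Stud. Adv. Math. 39, Cambridge University Press, 1998.

\bibitem{CCLTY}
E.~Celikbas, O.~Celikbas, J.~Lyle, R.~Takahashi and Y.~Yao, \emph{On a generalization of Ulrich modules and its applications}, arXiv:2308.06606.

\bibitem{DG23}
S.~Dey and D.~Ghosh, \emph{Complexity and rigidity of Ulrich modules, and some applications}, Math. Scand. 129 (2023), doi:10.7146/math.scand.a-136499. Numbering as in arXiv:2201.00984.

\bibitem{DGS1}
S.~Dey, D.~Ghosh and A.~Saha, \emph{Complexity and curvature of (pairs of) Cohen-Macaulay modules, and their applications}, arXiv:2411.17622.

\bibitem{DGS2}
S.~Dey, D.~Ghosh and A.~Saha, \emph{Test properties of some Cohen-Macaulay modules and criteria for local rings via finite vanishing of Ext or Tor}, arXiv:2412.01636.

\bibitem{GP19}
D.~Ghosh and T.~J.~Puthenpurakal, \emph{Vanishing of (co)homology over deformations of Cohen-Macaulay local rings of minimal multiplicity}, arXiv:1705.09178.

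\bibitem{GTT15}
S.~Goto, R.~Takahashi and N.~Taniguchi, \emph{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra 219 (2015), 2666--2712.

\bibitem{IMW}
S.~B.~Iyengar, L.~Ma and M.~E.~Walker, \emph{Ulrich modules over local rings of dimension two}, arXiv:2510.02698.

\bibitem{Jor99}
D.~A.~Jorgensen, \emph{Complexity and Tor on a complete intersection}, J. Algebra 211 (1999), 578--598.

\bibitem{KT19}
T.~Kobayashi and R.~Takahashi, \emph{Ulrich modules over Cohen-Macaulay local rings with minimal multiplicity}, arXiv:1711.00652.

\bibitem{Put26}
T.~J.~Puthenpurakal, \emph{Bounds on multiplicity of MCM modules having non-extremal growth of betti-numbers}, arXiv:2608.15593.

\bibitem{Rob76}
P.~Roberts, \emph{Two applications of dualizing complexes over local rings}, Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 103--106.

\end{thebibliography}

\end{document}
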